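\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Zz}{{\mathbb Z}}

\title{A short proof of the unique coclique extension property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brouwer, Draisma and G\"uven
on extending cocliques from an apartment to a spherical building.
A single argument covers all minuscule and quasi-minuscule weights,
over every field, and adds the types $C_{n,2}$ and $F_{4,4}$ to their list.
\end{abstract}

\section{Introduction}
Erd\H{o}s-Ko-Rado problems in buildings ask for large cocliques in
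Kneser graphs. Brouwer, Draisma and G\"uven \cite{bdg} showed that for
many types such cocliques can be generated from a single apartment.
Their proof goes through a number of cases. This note replaces it by
one argument that is the same for all Chevalley groups.

Fix a spherical building and a type $J$. The {\em Kneser graph} $\Gamma$
has the flags of type $J$ as vertices, with $x \sim y$ if some chamber
on $x$ is opposite to some chamber on $y$. The vertices in a given
apartment induce a subgraph $\Sigma$. For a maximal coclique $C$ of
$\Sigma$, let $D$ be the set of vertices of $\Gamma$ without a neighbour
in $C$. Any coclique of $\Gamma$ that contains $C$ lies in $D$, so $C$
extends to just one maximal coclique of $\Gamma$ precisely when $D$ is a
coclique. If this happens for every $C$, then $(\Gamma,\Sigma)$ is said
to have the {\em unique coclique extension property}.

Let $\mathfrak g$ be a complex simple Lie algebra, with Weyl group $W$
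and set of simple reflections $R$. A dominant weight $\lambda \ne 0$ is
{\em basic} (cf.~\cite{matsumoto}) when all nonzero weights of the
irreducible module $V_\Cc$ with highest weight $\lambda$ lie in
$W\lambda$. Its {\em type} is $J = \{ r \in R \mid r\lambda \ne \lambda\}$.

\begin{Theorem}\label{thm:Main}
The pair $(\Gamma,\Sigma)$ has the unique coclique extension property

(i) in the building of a Chevalley group over any field, when $J$ is
the type of a basic weight;

(ii) in any building with diagram $A_n$, when $J = \{1,n\}$.
\end{Theorem}

Minuscule weights are basic by definition. The highest short root
(the {\em quasi-minuscule} weight; in a simply laced system all roots
count as short) is also basic: a weight outside $W\lambda$ is shorter
than $\lambda$, and the only vector of the root lattice that is shorter
than a short root is $0$. In the numbering of \cite{bourbaki}, these
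weights have the following types.
\begin{center}
\begin{tabular}{ll}
minuscule: & $A_{n,i}$, $B_{n,n}$, $C_{n,1}$, $D_{n,1}$, $D_{n,n-1}$,
$D_{n,n}$,\\
 & $E_{6,1}$, $E_{6,6}$, $E_{7,7}$;\\[1mm]
quasi-minuscule: & $A_{n,\{1,n\}}$, $B_{n,1}$, $C_{n,2}$,
$D_{n,2}$ $(n \ge 4)$,\\
 & $E_{6,2}$, $E_{7,1}$, $E_{8,8}$, $F_{4,4}$, $G_{2,1}$.
\end{tabular}
\end{center}
Thus Theorem \ref{thm:Main} contains all of \cite[Theorem 1.1]{bdg}.
The types $C_{n,2}$ and $F_{4,4}$ do not occur there.

Part (i) rests on two lemmas. The first (\S\ref{sec:Hyp}) describes
opposition by means of hyperplanes, and the second (\S\ref{sec:Zero})
disposes of the weight $0$. They are combined in \S\ref{sec:Basic}.
Part (ii), which goes beyond (i) only for projective spaces that are not
defined over a field, is proved in \S\ref{sec:PH}.

\section{Earlier work}
The plan of showing that $D$ lies in the linear span of $C$ is taken
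from \cite[\S3]{bdg}. There it is carried out by finding a bilinear map
that is nonzero exactly on adjacent pairs, and checking a linear
independence condition on its values. In the minuscule case the map is,
according to the type, the exterior product, an invariant form, a
vector-valued pairing of half-spinors, or a product on the
27-dimensional module for $E_6$. The adjoint case uses the reduced
Killing form and extremal elements, $B_{n,1}$ uses polar spaces, and
$G_{2,1}$ is reduced to $B_{3,1}$.

Here a vertex is tested against a chamber instead of another vertex.
This is a single linear condition, whether or not the module is
self-dual, and inside the apartment it is the vanishing of one
coordinate. So there is no map to construct and no independence to check.

Both lemmas have classical sources. Lemma \ref{lem:Hyp} is the
description of the big Bruhat cell by a generalized Pl\"ucker
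coordinate, cf.~\cite{gs,fz}. Lemma \ref{lem:Zero} is read off from
Kostant's quadratic equations for the orbit of a highest weight vector,
see \cite{lichtenstein} and \cite[\S1.3]{gkr}. Related equations for the
adjoint modules of types $D$ and $E$ were given by Luzgarev
\cite{luzgarev}. We prove both lemmas, and use no result of \cite{bdg}.

Some hypothesis on $\lambda$ is needed. In \cite[\S10]{bdg} the property
is shown to fail for $B_{3,2}$ and $C_{3,3}$ in characteristic other
than 2; those modules have two orbits of nonzero weights.

\section{The hyperplane lemma}\label{sec:Hyp}
We recall the construction of a Chevalley group over a field $F$
(see \cite[\S\S2--3]{steinberg}). Let the $e_\alpha$ be the root vectors
in a Chevalley basis of $\mathfrak g$. The module $V_\Cc$ has a
$\Zz$-form $M$ that is stable under all $e_\alpha^m/m!$ and is the direct
sum of its weight spaces $M_\mu$. Let $M_\lambda = \Zz v$, and put
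$V = M \otimes F = \bigoplus_\mu V_\mu$. The group $G$ is generated by the
operators $u_\alpha(t) = \sum_m t^m e_\alpha^m/m!$ $(t \in F)$ on $V$.
It has a BN-pair with Weyl group $W$, where $B$ maps $V_\mu$ into
$\bigoplus_{\nu \ge \mu} V_\nu$, and any representative of $w \in W$
maps $V_\mu$ onto $V_{w\mu}$. The building does not depend on the module
used to construct $G$.

Let $w_0$ be the longest element of $W$. The stabilizer of $\lambda$ in
$W$ is $X = \langle R \setminus J \rangle$; put $P = BXB$. Chambers are
cosets $gB$, the vertex of $\Gamma$ in $gB$ is $gP$, and the chambers
opposite to $B$ are the $bw_0B$ with $b \in B$. As $G$ is transitive on
apartments, we may take $\Sigma$ to consist of the vertices $wP$
$(w \in W)$. We identify $wP$ with the weight $w\lambda$. Then
\begin{equation}\label{eq:Edges}
\mbox{the edges of $\Sigma$ are the pairs $(w\lambda,\, ww_0\lambda)$
with $w \in W$.}
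\end{equation}
Indeed, $w_1P \sim w_2P$ means that $w_1^{-1}w_2$ lies in
$Pw_0P = BXw_0XB$, that is, in $Xw_0X$ (see \cite[Ch.~IV, \S2]{bourbaki}).

Since $\lambda$ is the highest weight and $w_0\lambda$ the lowest, $P$
fixes the 1-space $V_\lambda$, and $B$ fixes the hyperplane
$H = \bigoplus_{\mu \ne w_0\lambda} V_\mu$. So each vertex $x = gP$
determines a 1-space $\bar x = gV_\lambda$, and each chamber $c = gB$
determines a hyperplane $H_c = gH$.

\begin{Lemma}\label{lem:Hyp}
Vertices $x,y$ of $\Gamma$ are nonadjacent if and only if
$\bar x \subseteq H_c$ for every chamber $c$ on $y$.
\end{Lemma}
\Proof
We show that $x$ lies in a chamber opposite to $c$ if and only if
$\bar x \not\subseteq H_c$. We may suppose that $c = B$.
If $x$ lies in $bw_0B$, then
$\bar x = bV_{w_0\lambda} \not\subseteq bH = H$.
Conversely, use the Bruhat decomposition to write $x = bwP$. If
$\bar x = bV_{w\lambda}$ is not in $H = bH$, then
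$w\lambda = w_0\lambda$, so that $x = bw_0P$ lies in $bw_0B$.
\qed

\section{The zero weight}\label{sec:Zero}
For $z \in V$, let $z_\mu$ be its component in $V_\mu$ (zero if $\mu$ is
not a weight). The following lemma is not needed when $\lambda$ is
minuscule.

\begin{Lemma}\label{lem:Zero}
Let $\lambda$ be basic, and let $z \in Gv$. If $z_0 \ne 0$, then there is
a root $\alpha$ such that $z_\alpha$ and $z_{-\alpha}$ are both nonzero.
\end{Lemma}
\Proof
Choose a $\Zz$-basis of $M$ consisting of weight vectors, and let $f$ be
the coordinate function of a basis vector of weight $0$. Since
$f(e_\alpha z) = f(e_\alpha z_{-\alpha})$, it suffices to prove that
\begin{equation}\label{eq:Quadric}
f(z)^2 = \sum_{\alpha > 0} f(e_\alpha z)\, f(e_{-\alpha} z).
\end{equation}
Write $z = gv$ with $g = u_{\beta_1}(t_1) \cdots u_{\beta_k}(t_k)$. Both
sides of (\ref{eq:Quadric}) are polynomials in $t_1,\ldots,t_k$ with
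integer coefficients that do not depend on $F$. So we may take $F = \Cc$.

Let $(\,,)$ denote the Killing form, and also the form it induces on
weights, so that $(e_\alpha,e_{-\alpha}) = 2/(\alpha,\alpha)$. Let the
$h_i$ be an orthonormal basis of the Cartan subalgebra. The tensor dual
to the Killing form is
$$\Omega = \sum_i h_i \otimes h_i +
\sum_\alpha \tfrac12 (\alpha,\alpha)\, e_\alpha \otimes e_{-\alpha}.$$
It is invariant, so as an operator on $V \otimes V$ it commutes with
$g \otimes g$. For each $\alpha$, one of $e_\alpha, e_{-\alpha}$ kills
$v$. Hence $\Omega(v \otimes v) = (\lambda,\lambda)\, v \otimes v$, and
therefore $\Omega(z \otimes z) = (\lambda,\lambda)\, z \otimes z$.
Apply $f \otimes f$. As $f(h_i z) = 0$, and $\alpha$ and $-\alpha$
contribute equally, we get
$$(\lambda,\lambda)\, f(z)^2 =
\sum_{\alpha > 0} (\alpha,\alpha)\, f(e_\alpha z)\, f(e_{-\alpha} z).$$
In a nonzero term, $\alpha$ is a weight of $V$, so that
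$\alpha \in W\lambda$ and $(\alpha,\alpha) = (\lambda,\lambda)$.
Dividing by $(\lambda,\lambda)$ gives (\ref{eq:Quadric}).
\qed

For example, in the adjoint module of type $A_n$, with $f(z)$ the
diagonal entry $z_{ii}$ of the matrix $z$, equation (\ref{eq:Quadric})
says that $(z^2)_{ii} = 0$.

\section{Basic weights}\label{sec:Basic}
\begin{Proposition}
Let $\lambda$ be basic, let $C$ be a maximal coclique of $\Sigma$, and
put $V_C = \bigoplus_{\mu \in C} V_\mu$. Then $\bar x \subseteq V_C$ for
all $x \in D$, and $D$ is a coclique.
\end{Proposition}
This gives part (i) of Theorem \ref{thm:Main}.

\medskip\Proof
Let $x \in D$, and let $z \in Gv$ span $\bar x$. Consider a weight
$\mu \in W\lambda \setminus C$. By maximality it has a neighbour in $C$,
so by (\ref{eq:Edges}) there is a $w \in W$ with $w\lambda \in C$ and
$\mu = ww_0\lambda$. Since $x$ is not adjacent to the vertex $w\lambda$,
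which lies in the chamber $wB$, Lemma \ref{lem:Hyp} gives $z \in wH$,
that is, $z_\mu = 0$. As $\lambda$ is basic, it follows that
$z \in V_C \oplus V_0$.

Next, $C$ does not contain two opposite roots. For if
$\alpha = w\lambda$ is a root, then $-\lambda \in W\lambda$, so
$w_0\lambda = -\lambda$, and $\alpha \sim -\alpha$ by (\ref{eq:Edges}).
Now Lemma \ref{lem:Zero} gives $z_0 = 0$. Hence $\bar x \subseteq V_C$.

Finally, let also $y \in D$, and let $c$ be any chamber on $y$. No vertex
of $C$ is adjacent to $y$, so $V_C \subseteq H_c$ by Lemma \ref{lem:Hyp}.
Hence $\bar x \subseteq H_c$, and by the same lemma $x$ and $y$ are
nonadjacent.
\qed

\section{Arbitrary projective spaces}\label{sec:PH}
It remains to prove part (ii). We follow \cite[\S5]{bdg}, but without
coordinates, so that non-Desarguesian planes are included.
For $n = 1$ the graph $\Gamma$ is complete, so let $n \ge 2$.

The building is the flag complex of a projective space of dimension $n$,
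and the apartment is given by independent points $p_0,\ldots,p_n$
(see \cite[\S6]{tits}). Let $H_i$ be the hyperplane spanned by the $p_j$
with $j \ne i$. Vertices of $\Gamma$ are incident point-hyperplane pairs,
and $(p,K) \sim (q,L)$ when $p \notin L$ and $q \notin K$. So $\Sigma$ is
a matching, with edges $(p_i,H_j) \sim (p_j,H_i)$ for $i \ne j$, and $C$
contains one end of each edge.

For a point $p$ and a hyperplane $K$, put
$I(p,K) = \{ i \mid p \notin H_i,\ p_i \notin K \}$.

\begin{Lemma}
If $I(p,K)$ is empty, then $p \in K$. If $|I(p,K)| = 1$, then $p \notin K$.
\end{Lemma}
\Proof
Let $S = \{ j \mid p \notin H_j \}$. Then $p$ lies in
$U = \bigcap_{j \notin S} H_j = \langle p_j \mid j \in S \rangle$.
If $I(p,K)$ is empty, then $U \subseteq K$. If $I(p,K) = \{i\}$, then
$U \cap K = \langle p_j \mid j \in S,\ j \ne i \rangle$ lies in $H_i$,
and so does not contain $p$.
\qed

Suppose that $D$ contains adjacent vertices $x = (p,K)$ and $y = (q,L)$.
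By the lemma we can pick $i \in I(p,L)$ and $j \in I(q,K)$.
If $i \ne j$, then $x \sim (p_j,H_i)$ and $y \sim (p_i,H_j)$.
If $i = j$, then $i \in I(p,K)$; since $p \in K$, this set has a second
element $k$, and $x$ is adjacent to both $(p_i,H_k)$ and $(p_k,H_i)$.
In either case both ends of an edge of $\Sigma$ have a neighbour in $D$.
One of these ends is in $C$, a contradiction.
This completes the proof of Theorem \ref{thm:Main}.

\end{document}
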